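\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fancybox}
\usepackage[margin=2.75cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Hp}{\mathcal{H}}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\epsilon}
\newcommand{\vep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\step}[1]{\medskip\noindent\doublebox{\textsc{Step #1.}}\ }
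\newcommand{\substep}[1]{\medskip\noindent\fbox{\textsc{Substep #1.}}\ }
\allowdisplaybreaks
\numberwithin{equation}{section}

\begin{document}
\title[Stability with sharp dependence on the number of bubbles]{Stability estimates for critical points of fractional Sobolev inequalities with sharp dependence on the number of bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $s\in(0,\frac n2)$, we prove a stability estimate for non-negative almost solutions of $(-\Delta)^su=u^{\frac{n+2s}{n-2s}}$ in $\R^n$ that assumes no bound on the energy and whose constant depends only on $n$ and $s$. It follows that the multi-bubble stability theorem holds in a neighborhood whose size is independent of the number $\nu$ of bubbles. We also determine the optimal growth of the constant in that theorem: it is $\nu$ if $n\le 6s$, and $\nu^{\frac{3n-2s}{4(n-2s)}}$ if $n>6s$.
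\end{abstract}
\maketitle

\section{Introduction}
Given $n\in\N$ and $s\in(0,\frac n2)$, let $\dot H^s(\R^n)$ be the completion of $C_c^\infty(\R^n)$ in the norm $\|u\|:=\|(-\Delta)^{s/2}u\|_{L^2}$, and let $\|\cdot\|_{-s}$ be the dual norm. We put
\[p=\frac{n+2s}{n-2s},\qquad \ka=\frac{n-2s}2,\qquad\text{so that}\quad \ka p=n-\ka,\quad \ka(p-1)=2s.\]
The critical points of the Sobolev inequality $\|u\|_{L^{p+1}}\le C\|u\|$ are, up to constant factors, the solutions of
\begin{equation}\label{eq:EL}
(-\Delta)^su=|u|^{p-1}u\quad\text{in }\R^n.
\end{equation}
Write $\I F=(-\Delta)^{-s}F=\Phi*F$, where $\Phi(x)=\gamma_{n,s}|x|^{-2\ka}$ is the Riesz kernel. Chen, Li, and Ou \cite{CLO} showed that the positive solutions $u\in L^{p+1}_{\rm loc}$ of $u=\I u^p$ are the bubbles
\[U[z,\lambda](x)=\alpha_{n,s}\Big(\frac{\lambda}{1+\lambda^2|x-z|^2}\Big)^{\ka},\qquad z\in\R^n,\ \lambda>0,\]
which are the extremizers found by Lieb \cite{Lie}. Each bubble $U=U[z,\lambda]$ is non-degenerate \cite[Lemma 5.1]{LX}: the bounded solutions of $Z=\I(pU^{p-1}Z)$ are spanned by $Z^a=\lambda^{-1}\partial_{z^a}U$, $a=1,\dots,n$, and $Z^{n+1}=\lambda\partial_\lambda U$.

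The failure of $u$ to solve \eqref{eq:EL} is measured by
\[\Gamma(u)=\big\|(-\Delta)^su-|u|^{p-1}u\big\|_{-s},\]
and the interaction of two bubbles $U_i=U[z_i,\lambda_i]$ and $U_j=U[z_j,\lambda_j]$ by
\[q_{ij}=q(U_i,U_j)=\Big(\frac{\lambda_i}{\lambda_j}+\frac{\lambda_j}{\lambda_i}+\lambda_i\lambda_j|z_i-z_j|^2\Big)^{-\ka}.\]
A family of bubbles is $\delta$-interacting if $q_{ij}\le\delta$ for all $i\ne j$. By the theorems of Struwe \cite{St} and G\'erard \cite{Ge}, a \emph{bounded} sequence of non-negative functions with $\Gamma(u_m)\to0$ approaches sums of weakly interacting bubbles. The rate is given by the increasing function
\[\zeta(t)=\begin{cases}t&\text{for }2s<n<6s,\\ t\,(1+\log_+\frac1t)^{1/2}&\text{for }n=6s,\\ t^{p/2}&\text{for }n>6s.\end{cases}\]

\begin{thmx}[Chen, Kim, and Wei \cite{CKW}]\label{thm:A}
Let $\nu\ge2$. There are $\delta_\nu,C_\nu>0$ depending on $n$, $s$, and $\nu$ with the following property. If $u$ lies within distance $\delta_\nu$ of the sum of a $\delta_\nu$-interacting family of $\nu$ bubbles, then $\|u-\sum_{i=1}^\nu U_i\|\le C_\nu\,\zeta(\Gamma(u))$ for some bubbles $U_1,\dots,U_\nu$. For fixed $\nu$, the rate $\zeta$ is optimal.
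\end{thmx}

The constants $\delta_\nu$ and $C_\nu$ come from compactness arguments at fixed $\nu$, so Theorem \ref{thm:A} gives no information that is uniform in the energy. Our main result removes this restriction.

\begin{thm}\label{thm:main}
Let $n\in\N$ and $s\in(0,\frac n2)$. There are $\delta,C>0$ depending only on $n$ and $s$ such that the following holds. Let $u\in\dot H^s(\R^n)$ be non-negative or, more generally, satisfy $\|u_-\|_{L^{p+1}}\le\delta$. Set $N=1+\|u\|$. Then there exist an integer $0\le\nu\le CN^2$ and bubbles $U_1,\dots,U_\nu$ such that
\begin{equation}\label{eq:main}
\Big\|u-\sum_{i=1}^\nu U_i\Big\|\le CN\,\zeta\big(N\Gamma(u)\big)\qquad\text{and}\qquad \sum_{j\ne i}q_{ij}\le CN\Gamma(u)\quad\text{for each }i.
\end{equation}
\end{thm}

Its local counterpart sharpens Theorem \ref{thm:A} in both constants.

\begin{thm}\label{thm:local}
Let $n\in\N$ and $s\in(0,\frac n2)$. There are $\delta,C>0$ depending only on $n$ and $s$ such that the following holds for every $\nu\ge2$. If $u\in\dot H^s(\R^n)$ satisfies $\|u-\sum_{i=1}^\nu\tilde U_i\|\le\delta$ for a $\delta$-interacting family $\{\tilde U_i\}_{i=1}^\nu$, then there are bubbles $U_1,\dots,U_\nu$ with
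\begin{equation}\label{eq:local}
\Big\|u-\sum_{i=1}^\nu U_i\Big\|\le C\sqrt\nu\,\zeta\big(\sqrt\nu\,\Gamma(u)\big)=C\begin{cases}\nu\,\Gamma(u)&\text{for }2s<n<6s,\\ \nu\,\Gamma(u)\big(1+\log_+\frac1{\sqrt\nu\,\Gamma(u)}\big)^{1/2}&\text{for }n=6s,\\ \nu^{\frac{p+2}4}\,\Gamma(u)^{\frac p2}&\text{for }n>6s.\end{cases}
\end{equation}
\end{thm}

For $\nu=1$, the linear estimate is known; see \cite{CFM,DK,CKW}. The dependence on $N$ in \eqref{eq:main} and on $\nu$ in \eqref{eq:local} cannot be improved, even if any number of bubbles is allowed in the conclusion.

\begin{thm}\label{thm:sharp}
There are $c>0$ and $\nu_0\in\N$ depending only on $n$ and $s$ with the following property. For each $\nu\ge\nu_0$, there are non-negative functions $u_m\in\dot H^s(\R^n)$ and sums $\sigma_m$ of $o(1)$-interacting families of $\nu$ bubbles such that $\|u_m-\sigma_m\|\to0$, $0<\Gamma(u_m)\to0$, and
\[\|u_m-\sigma'\|\ge c\sqrt\nu\,\zeta\big(\sqrt\nu\,\Gamma(u_m)\big)\quad\text{for every finite sum $\sigma'$ of bubbles.}\]
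\end{thm}

Theorem \ref{thm:main} also contains a version of Struwe's theorem in which the energy may diverge.

\begin{cor}
If $u_m\ge0$ and $(1+\|u_m\|)\Gamma(u_m)\to0$, then there are sums $\sigma_m$ of $o(1)$-interacting families of bubbles with $\|u_m-\sigma_m\|=o(1+\|u_m\|)$.
\end{cor}

\medskip
Quantitative stability for the Sobolev inequality itself goes back to Bianchi and Egnell \cite{BE}, and to Chen, Frank, and Weth \cite{CFW} for general $s$. For critical points with $s=1$, Ciraolo, Figalli, and Maggi \cite{CFM} treated one bubble, Figalli and Glaudo \cite{FG} several bubbles for $n\le5$, and Deng, Sun, and Wei \cite{DSW} several bubbles for $n\ge6$. Aryan \cite{Ar} considered $s\in(0,1)$, and \cite{CKW} covers all $s$. For one bubble, de Nitti and K\"onig \cite{DK} estimated the best constant, and Chen, Lu, and Tang \cite{CLT} removed the sign condition. On the Heisenberg group, Chen, Fan, and Liao \cite{CFL} replaced the weighted pointwise estimates of \cite{DSW} by an energy estimate, and we also work with energy norms. Other geometries are studied in \cite{CK,CKW2,WYY}. To our knowledge, all earlier multi-bubble estimates fix $\nu$ and leave the dependence on it unspecified, and the theorems above are new even for $s=1$. We do not compute the numerical values of the constants.

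\medskip\noindent\textbf{Novelty of the proof.}

\smallskip\noindent(1) In \cite{FG,DSW,CKW}, the $q_{ij}$ are bounded by testing the equation with one bubble at a time. The errors of these expansions accumulate as $\nu$ grows. We use instead an exact identity (Lemma \ref{lemma:id}), obtained by dilating each segment of each superlevel set of $u^p$ about its own midpoint. This variation is the sum of the Pohozaev dilation and Brock's continuous Steiner symmetrization \cite{Br}. That symmetrization is known to be monotone for interaction energies, one pair of segments at a time; see Carrillo, Hittmeir, Volzone, and Yao \cite{CHVY}. It has also been applied to rigidity for critical equations in \cite{Ya}. The new point is that the combined variation is uniformly bounded at every scale. This yields a two-point estimate (Proposition \ref{prop:key}) that replaces both Struwe's theorem and the expansions.

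\smallskip\noindent(2) The variation is not an admissible test function when the error lies only in $\dot H^{-s}$. We first replace $u$ by the minimizer of a penalized functional, in the spirit of the selection principle of Cicalese and Leonardi \cite{CL}. The penalty comes from Lemma \ref{lemma:spec}, a variant of the eigenvalue count of Fefferman and Phong \cite{Fe}. The same lemma replaces the multi-bubble spectral inequality of \cite{FG,CKW}.

\smallskip\noindent(3) We estimate $(\sum U_i)^p-\sum U_i^p$ in $\dot H^{-s}$ with the factor $\sqrt\nu$ (Proposition \ref{prop:E}). The examples for Theorem \ref{thm:sharp} are towers in which the strength of the interaction varies slowly along the tower.

\medskip\noindent\textbf{Organization of the paper.}
Section \ref{sec:spec} contains the spectral-type inequality. In Section \ref{sec:1}, we prove Theorems \ref{thm:main} and \ref{thm:local} from Propositions \ref{prop:key} and \ref{prop:E}, which are established in Section \ref{sec:2} and Appendix \ref{sec:app}, respectively. Section \ref{sec:sharp} proves Theorem \ref{thm:sharp}.

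\medskip\noindent\textbf{Notations.}

\smallskip\noindent- Unless stated otherwise, the constants in $\lesssim$, $\gtrsim$, $\simeq$ depend only on $n$ and $s$. They never depend on $\nu$ or $u$. We write $\la x\ra=(1+|x|^2)^{1/2}$ and $\bar p=\min\{p,2\}$.

\smallskip\noindent- The letter $Q$ denotes a dyadic cube, with center $z_Q$ and side $\ell_Q$. We set
\[W_Q=U[z_Q,\ell_Q^{-1}],\qquad [F]=\sup_Q\ell_Q^{-\ka}\int_Q|F|,\qquad b_Q(w)=\ell_Q^{-\ka p}\int_Q|w|.\]

\noindent- To $u\in\dot H^s(\R^n)$ we attach
\[g=u_+^p,\qquad h=u-\I g,\qquad\gamma=\|h\|,\qquad N=1+\|u\|,\qquad\eta=N\gamma.\]

\section{A spectral-type inequality}\label{sec:spec}
We first recall some standard facts. For bubbles $U$ and $U'$, one has $\int U^pU'\simeq q(U,U')$. Moreover, $q(U,U')\gtrsim1$ if and only if $U\simeq U'$. M\"obius maps $\Psi$ act by $u\mapsto|\det D\Psi|^{1/(p+1)}u\circ\Psi$. This action preserves $\|\cdot\|$, commutes with $u\mapsto\I u_+^p$, and permutes the bubbles. In particular, it preserves $\gamma$ and $\eta$.

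For a bubble $U$, put $d\omega_U=U^{p+1}dx$ and $\J_Uw=U^{-1}\I(U^pw)$. Stereographic projection turns $\omega_U$ into a multiple of the surface measure of $\Sp^n$, and $\J_U$ into the operator with kernel $c|\xi-\xi'|^{-2\ka}$. Hence $\J_U$ is compact on $L^1(\omega_U)$. Since the kernel is bounded below and lies in weak $L^{(p+1)/2}$, we have for $F\ge0$ and $t>0$
\begin{equation}\label{eq:pot}
\I F\gtrsim U\int UF,\qquad\qquad \omega_U(\{\I F>tU\})\lesssim\Big(\frac1t\int UF\Big)^{\frac{p+1}2}.
\end{equation}
The first inequality shows that, for any bubbles $U,U',W$,
\begin{equation}\label{eq:tri}
U'\gtrsim q(U,U')\,U,\qquad\qquad q(W,U)\,q(W,U')\lesssim q(U,U').
\end{equation}
Since $\sum_{Q\ni x,y}\ell_Q^{-2\ka}\lesssim|x-y|^{-2\ka}$, we also have
\begin{equation}\label{eq:dyadic}
\sum_Q\Big(\ell_Q^{-\ka}\int_QF\Big)^2\lesssim\int F\,\I F=\|F\|_{-s}^2\qquad\text{for }F\ge0.
\end{equation}
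Finally, we use the Fefferman--Phong inequality \cite{Fe} in the form of \cite[Theorem 1]{SW}: if $\theta>1$, $V\ge0$, and $w\in\dot H^s(\R^n)$, then
\begin{equation}\label{eq:FP}
\int Vw^2\le C_\theta\,\sup_Q\ell_Q^{2s}\Big(\frac1{|Q|}\int_QV^\theta\Big)^{1/\theta}\|w\|^2.
\end{equation}
The choice $\theta=p/(p-1)$ gives
\begin{equation}\label{eq:FP2}
\int F^{\frac{p-1}p}w^2\lesssim[F]^{\frac{p-1}p}\|w\|^2\qquad\text{for }F\ge0.
\end{equation}

\begin{lemma}\label{lemma:basic}
\textup{(i)} If $\|u_-\|_{L^{p+1}}$ is small enough, then $\gamma\lesssim\Gamma(u)$.

\noindent\textup{(ii)} If $\gamma\le1$ and $\|v-u\|\le1$, then $\int Uv_+^p\lesssim1$ for every bubble $U$. Furthermore,
\[[v_+^p]\lesssim1\qquad\text{and}\qquad\big\|\,|v_+^p-g|\,\big\|_{-s}\lesssim\|v-u\|.\]
\end{lemma}
\begin{proof}
(i) With $f=(-\Delta)^su-|u|^{p-1}u$, we have $h=\I f-\I u_-^p$ and $u_-\le|h|$. Thus $\gamma\le\Gamma(u)+C\|u_-\|_{L^{p+1}}^p$ and $\|u_-\|_{L^{p+1}}\lesssim\gamma$. The claim follows by absorption.

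(ii) By H\"older's inequality,
\[\int Ug=\int U^p\,\I g=\int U^p(u-h)\lesssim\Big(\int Ug\Big)^{1/p}+1,\]
so $\int Ug\lesssim1$. Put $w=v-u$. As $v_+\le u_++|w|$, the same bound holds for $v_+^p$, and the choice $U=W_Q$ gives $[v_+^p]\lesssim1$. The last estimate follows by duality from $|v_+^p-g|\lesssim(u_+^{p-1}+|w|^{p-1})|w|$, the Cauchy--Schwarz inequality, and \eqref{eq:FP2}.
\end{proof}

\begin{defn}
For $\ep>0$, let $\Q_\ep=\Q_\ep(u)$ be the set of dyadic cubes with $\ell_Q^{-\ka}\int_Qg\ge\ep$.
\end{defn}
If $\gamma\le1$, then $\|g\|_{-s}\le N$, and \eqref{eq:dyadic} yields
\begin{equation}\label{eq:count}
\#\Q_\ep\lesssim\ep^{-2}N^2.
\end{equation}

\begin{lemma}\label{lemma:spec}
For each $\beta>0$, there are $\ep,\Lambda>0$ depending only on $n$, $s$, and $\beta$ such that, if $\gamma\le1$,
\begin{equation}\label{eq:spec}
\int u_+^{p-1}w^2\le\beta\|w\|^2+\Lambda\sum_{Q\in\Q_\ep}b_Q(w)^2\qquad\text{for all }w\in\dot H^s(\R^n).
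\end{equation}
The inequality persists when $\ep$ is decreased.
\end{lemma}
\begin{proof}
Let $K>1$. Let $S$ be the complement of the set of $x$ for which some $Q\in\Q_\ep$ containing $x$ satisfies
\[u_+(x)\le K\ell_Q^{-\ka}\qquad\text{and}\qquad|w(x)|\le K\ell_Q^{-\ka}b_Q(w).\]
For such $x$ and $Q$, we have $u_+^{p-1}w^2(x)\le K^{p+1}b_Q(w)^2/|Q|$. Hence
\[\int_{S^c}u_+^{p-1}w^2\le K^{p+1}\sum_{Q\in\Q_\ep}b_Q(w)^2.\]

If $Q\in\Q_\ep$, then Chebyshev's inequality and $[g]\lesssim1$ give $|S\cap Q|\lesssim|Q|/K$. Put $r=p-\frac12$. For every $Q$, whether or not it is in $\Q_\ep$, H\"older's inequality then gives
\[\frac{\ell_Q^{\ka r}}{|Q|}\int_{Q\cap S}u_+^r\le\Big(\ell_Q^{-\ka}\int_Qg\Big)^{r/p}\Big(\frac{|S\cap Q|}{|Q|}\Big)^{1-r/p}\lesssim\ep^{r/p}+K^{r/p-1}.\]
By \eqref{eq:FP} with $V=u_+^{p-1}\one_S$ and $\theta=r/(p-1)>1$, we get $\int_Su_+^{p-1}w^2\le\beta\|w\|^2$ when $\ep$ is small and $K$ is large.
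\end{proof}

\section{Quantitative stability estimate (1)}\label{sec:1}
The proof rests on the following two-point estimate, which is proved in Section \ref{sec:2}. Roughly, it says that $\min\{u(x),u(y)\}\lesssim|x-y|^{-\ka}$ up to an error of size $\eta$.

\begin{prop}\label{prop:key}
There are $M,\delta>0$ depending only on $n$ and $s$ such that $\eta\le\delta$ implies
\begin{equation}\label{eq:key}
\K(g):=\iint\frac{\big(g(x)-M|x-y|^{-\ka p}\big)_+\big(g(y)-M|x-y|^{-\ka p}\big)_+}{|x-y|^{2\ka}}\,dx\,dy\lesssim\eta.
\end{equation}
\end{prop}

We deduce Theorems \ref{thm:main} and \ref{thm:local} in four steps. In Steps 1 and 2, the constants may depend on a parameter $\ep$ as well, unless we say otherwise.

\step{1} We find a bubble wherever $u$ concentrates.

\begin{lemma}\label{lemma:one}
For each $\ep>0$, there is $\delta_\ep>0$ with the following property. If $\eta\le\delta_\ep$ and $W$ is a bubble with $\int Wg\ge\ep$, then there is a bubble $U\simeq W$ such that
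\begin{equation}\label{eq:one}
\int U|g-U^p|+\int U^p|u-U|\lesssim\eta.
\end{equation}
\end{lemma}
\begin{proof}
We may take $W=U[0,1]$. Write $\omega=\omega_W$ and $\J=\J_W$. We first show that, for some $M_1=M_1(n,s,\ep)$,
\begin{equation}\label{eq:tail}
\int W(g-M_1W^p)_+\lesssim\eta.
\end{equation}
By \eqref{eq:pot}, $u\ge c\ep W-|h|$. So for small $\eta$, there is $t_0=t_0(n,s,\ep)>0$ such that $g\ge2t_0$ on half of $B(0,1)$. Choose $L\ge2$ with $M(L-1)^{-\ka p}\le t_0$. Restricting \eqref{eq:key} to $y$ in that set and $x$ in the annulus $A=\{L<|x|<2L\}$ gives $\int_A(g-t_0)_+\lesssim\eta$. This is \eqref{eq:tail} with the integral restricted to $A$. The hypotheses are invariant under the M\"obius maps that fix $W$. These act on $\Sp^n$ by isometries, and finitely many images of $A$ cover $\Sp^n$. Hence \eqref{eq:tail} holds.

Suppose now that the lemma fails. Then there are $u_m$ with $\eta_m\le1/m$ and $\int Wg_m\ge\ep$ for which the conclusion is false with all implied constants equal to $m$. We have
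\[u_m/W=\J(g_m/W^p)+h_m/W.\]
Here $g_m/W^p$ is bounded in $L^1(\omega)$ by Lemma \ref{lemma:basic}, and $\|h_m/W\|_{L^1(\omega)}\lesssim\eta_m$. By the compactness of $\J$, a subsequence of $u_m/W$ converges in $L^1(\omega)$ and a.e. to some $u_\infty/W$. By \eqref{eq:tail}, $g_m/W^p$ converges in $L^1(\omega)$ to $(u_\infty)_+^p/W^p\le M_1$. Therefore $u_\infty=\I(u_\infty)_+^p$ and $\int Wu_\infty^p\ge\ep$. By the classification \cite{CLO}, $u_\infty$ is a bubble.

Let $U_m$ minimize $\int W^p|u_m-U|$ among the bubbles $U$ whose parameters lie in a fixed compact neighborhood of those of $u_\infty$. Let $d_m$ be the minimum. Then $d_m\to0$, and $U_m/W\to u_\infty/W$ uniformly. Increase $M_1$ so that $U_m^p\le M_1W^p$, and put $S_m=\{g_m\le2M_1W^p\}$. Outside $S_m$, we have $|g_m-U_m^p|\le2(g_m-M_1W^p)_+$. On $S_m$,
\[g_m-U_m^p=V_mW^{p-1}(u_m-U_m),\]
where the difference quotients $V_m$ are uniformly bounded. We extend $V_m$ by zero; then $V_m\to p(u_\infty/W)^{p-1}$ a.e. With \eqref{eq:tail}, it follows that $\int W|g_m-U_m^p|\lesssim d_m+\eta_m$. The failure of \eqref{eq:one} thus forces $d_m>0$ and $\eta_m=o(d_m)$.

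The functions $w_m=(u_m-U_m)/(d_mW)$ have norm one in $L^1(\omega)$ and satisfy $w_m=\J(V_mw_m)+o(1)$ in $L^1(\omega)$. So a subsequence converges in $L^1(\omega)$ to a solution of
\[w=\J\big(p(u_\infty/W)^{p-1}w\big).\]
Since $\J$ improves integrability, $w$ is bounded. By non-degeneracy, $wW$ is tangent to the manifold of bubbles at $u_\infty$. Hence there are bubbles $U_m'=U_m+d_mwW+o(d_m)W$. They satisfy $\int W^p|u_m-U_m'|=o(d_m)$, which contradicts the minimality of $U_m$.
\end{proof}

\step{2} We select the family of bubbles. Given a family $\{U_i\}_{i=1}^\nu$ and $R>0$, we write
\[\sigma=\sum_iU_i,\qquad E=\sigma^p-\sum_iU_i^p,\qquad\Hp=\big\{(i,j):|z_i-z_j|\ge R\max\{\lambda_i^{-1},\lambda_j^{-1}\}\big\}.\]

\begin{prop}\label{prop:family}
There are $R,C_1\ge1$ depending only on $n$ and $s$ with the following property. For each $\ep>0$, if $\eta$ is small in terms of $n$, $s$, and $\ep$, then there are bubbles $U_1,\dots,U_\nu$ with $\nu\le\#\Q_\ep$ such that:
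\begin{itemize}
\item[(i)] for each $Q\in\Q_\ep$, there is $i$ with $W_Q\simeq U_i$;
\item[(ii)] $\sigma\le C_1\I g$;
\item[(iii)] $\int U_i^p|u-U_i|+\sum_{j\ne i}q_{ij}\lesssim\eta$ for each $i$;
\item[(iv)] $\sum_{(i,j)\in\Hp}q_{ij}\lesssim\eta$.
\end{itemize}
\end{prop}
\begin{proof}
For $Q\in\Q_\ep$, we have $\int W_Qg\gtrsim\ep$, so Lemma \ref{lemma:one} provides a bubble comparable to $W_Q$. Among these bubbles, choose a maximal $q_0$-interacting family, where $q_0=q_0(n,s)$ is small. Maximality gives (i).

Let $B_i=B(z_i,\lambda_i^{-1})$ and $A_i=\{x\in B_i:|u-U_i|\le\frac12U_i\}$. By \eqref{eq:one}, $|A_i|\ge\frac34|B_i|$ for small $\eta$. If $A_i$ meets $A_j$, then $\lambda_i\simeq\lambda_j$ and $|z_i-z_j|\lesssim\lambda_i^{-1}$, with constants independent of $\ep$. Hence the sets $A_i$ are disjoint when $q_0$ is small. By \eqref{eq:pot}, $\I(g\one_{A_i})\ge C_1^{-1}U_i$, and summation gives (ii).

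Fix $i$, and for $j\ne i$ put $A_j'=A_j\cap\{U_i\le\frac14U_j\}$. Since $\int U_j^pU_i\lesssim q_0$, Chebyshev's inequality gives $|A_j'|\ge\frac12|B_j|$. On $A_j'$, we have $g-U_i^p\gtrsim U_j^p$ and, by \eqref{eq:tri}, $U_i\gtrsim q_{ij}U_j$. Therefore
\[\sum_{j\ne i}q_{ij}\lesssim\sum_{j\ne i}\int_{A_j'}U_i|g-U_i^p|\lesssim\eta,\]
and (iii) follows.

Finally, let $R=R(n,s)$ be large, $(i,j)\in\Hp$, and $(x,y)\in A_i\times A_j$. Then $|x-y|\simeq|z_i-z_j|$ and $M|x-y|^{-\ka p}\le\frac12\min\{g(x),g(y)\}$. So $A_i\times A_j$ contributes at least
\[c\,(\lambda_i\lambda_j|z_i-z_j|^2)^{-\ka}\ge c\,q_{ij}\]
to $\K(g)$. Now (iv) follows from \eqref{eq:key}.
\end{proof}

\step{3} We prove Theorem \ref{thm:main}, using the following estimate from Appendix \ref{sec:app}.

\begin{prop}\label{prop:E}
Let $R,C_0\ge1$, and let $\tau\ge0$ be small in terms of $n$, $s$, $R$, and $C_0$. Suppose that the bubbles $U_1,\dots,U_\nu$ satisfy
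\begin{equation}\label{eq:hyp}
\sum_iq(W,U_i)\le C_0\ \text{ for every bubble }W,\qquad\max_i\sum_{j\ne i}q_{ij}\le\tau,\qquad\sum_{(i,j)\in\Hp}q_{ij}\le\tau.
\end{equation}
Then $\|E\|_{-s}\le C\sqrt\nu\,\zeta(\tau)$, where $C$ depends only on $n$, $s$, $R$, and $C_0$.
\end{prop}

By Lemma \ref{lemma:basic}(i), it suffices to prove \eqref{eq:main} with $\eta$ in place of $N\Gamma(u)$. If $\eta$ exceeds a fixed constant, then $\nu=0$ works. So we assume that $\eta$ is small.

Take the family of Proposition \ref{prop:family}, for an $\ep$ to be fixed below, and set $\rho=u-\sigma$. Since $\rho=\I(g-\sigma^p+E)+h$,
\begin{equation}\label{eq:energy}
\|\rho\|^2\le\int|g-\sigma^p||\rho|+(\|E\|_{-s}+\gamma)\|\rho\|.
\end{equation}
By (ii), $\sigma\le C_1(u_++|h|)$. Thus $|g-\sigma^p|\le C_2(u_+^{p-1}+|h|^{p-1})|\rho|$, with $C_2$ independent of $\ep$. We now fix $\ep=\ep(n,s)$ so that \eqref{eq:spec} holds with $\beta=1/(4C_2)$. We also require $\ep\le\ep_0$, where $\ep_0(n,s)$ is the constant in Step 4. As $\int|h|^{p-1}\rho^2\lesssim\gamma^{p-1}\|\rho\|^2$, inequality \eqref{eq:energy} becomes
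\[\|\rho\|^2\lesssim\|E\|_{-s}^2+\gamma^2+\sum_{Q\in\Q_\ep}b_Q(\rho)^2.\]
For $Q\in\Q_\ep$, take $i$ as in (i). Then (iii) gives
\[b_Q(\rho)\lesssim\int U_i^p|\rho|\lesssim\int U_i^p|u-U_i|+\sum_{j\ne i}q_{ij}\lesssim\eta.\]
By (ii) and Lemma \ref{lemma:basic}, every bubble $W$ satisfies $\sum_iq(W,U_i)\simeq\int W^p\sigma\lesssim\int Wg\lesssim1$. Hence \eqref{eq:hyp} holds with $\tau=C\eta$. Since $\nu\le\#\Q_\ep\lesssim N^2$ by \eqref{eq:count}, we conclude that
\begin{equation}\label{eq:final}
\|\rho\|^2\lesssim N^2\zeta(\eta)^2+\gamma^2+N^2\eta^2\lesssim N^2\zeta(\eta)^2.
\end{equation}
Together with (iii), this proves Theorem \ref{thm:main}.

\step{4} We prove Theorem \ref{thm:local}. Put $\tilde\sigma=\sum_i\tilde U_i$. Since $u_-\le|u-\tilde\sigma|$, Lemma \ref{lemma:basic}(i) gives $\gamma\lesssim\Gamma(u)$. Let $\delta_1=\delta_1(n,s)$ be small. If $\sqrt\nu\,\Gamma(u)\ge\delta_1$, then \eqref{eq:local} holds with $U_i=\tilde U_i$. So assume that $\sqrt\nu\,\Gamma(u)<\delta_1$.

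By Lemma \ref{lemma:basic}(ii) and H\"older's inequality, $\int\tilde U_i^pu_+\lesssim1$. Hence
\[\|u\|^2\le\sum_i\int\tilde U_i^pu+\delta\|u\|\lesssim\nu+\|u\|.\]
Thus $N\lesssim\sqrt\nu$ and $\eta\lesssim\sqrt\nu\,\Gamma(u)<\delta_1$. Step 3 gives bubbles $U_1,\dots,U_{\nu'}$ satisfying \eqref{eq:final}. It only remains to show that $\nu'=\nu$.

Let $Q$ be the dyadic cube that contains the center of $\tilde U_i$ and has $\frac12<\tilde\lambda_i\ell_Q\le1$. Since $u\ge\tilde U_i-|u-\tilde\sigma|$, we have $\ell_Q^{-\ka}\int_Qg\ge\ep_0(n,s)>0$ for small $\delta$. So $Q\in\Q_\ep$, and (i) gives an index $j(i)$ with $\tilde U_i\simeq U_{j(i)}$. The map $i\mapsto j(i)$ is injective for small $\delta$, because the family $\{\tilde U_i\}$ is $\delta$-interacting. If an index $j$ were not in its range, then (iii) would give both
\[\int U_j^p\tilde\sigma\lesssim\sum_{k\ne j}q_{jk}\lesssim\delta_1\qquad\text{and}\qquad\int U_j^p\tilde\sigma\ge\int U_j^{p+1}-C(\delta_1+\delta).\]
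This is impossible for small $\delta_1$ and $\delta$. Hence $\nu'=\nu$, and Theorem \ref{thm:local} follows.

\section{Quantitative stability estimate (2)}\label{sec:2}
Here we prove Proposition \ref{prop:key}. The argument uses nothing from Section \ref{sec:1}, and has four substeps.

\substep{1} We replace $u$ by a nearby function whose error is controlled pointwise.

\begin{lemma}\label{lemma:reg}
If $\eta$ is small, then there are $v\in\dot H^s(\R^n)$, a finite set $\Q$ of dyadic cubes, and numbers $c_Q\ge0$ such that
\[\|v-u\|\le4\gamma,\qquad\sum_{Q\in\Q}c_Q\lesssim\eta,\qquad v=\I v_+^p+\tilde h.\]
Here $\tilde h$ is continuous, $|\tilde h|\lesssim\sum_{Q\in\Q}c_QW_Q$, and $W_Q\lesssim\I v_+^p$ for all $Q\in\Q$.
\end{lemma}
\begin{proof}
There is $C_3=C_3(p)$ such that
\[\tfrac1{p+1}\big[(u+w)_+^{p+1}-u_+^{p+1}\big]-gw\le C_3\big(u_+^{p-1}w^2+|w|^{p+1}\big).\]
Take $\ep$ and $\Lambda$ from Lemma \ref{lemma:spec} with $\beta=1/(8C_3)$, and let $\Q=\Q_\ep(u)$. On a small ball $\{\|w\|\le r_0\}$ with $r_0=r_0(n,s)$, consider
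\[\mathcal F(w)=\frac12\|u+w\|^2-\frac1{p+1}\int(u+w)_+^{p+1}+(C_3\Lambda+1)\sum_{Q\in\Q}b_Q(w)^2.\]
By \eqref{eq:spec} and the Sobolev inequality,
\begin{equation}\label{eq:coer}
\mathcal F(w)-\mathcal F(0)\ge-\gamma\|w\|+\frac14\|w\|^2+\sum_{Q\in\Q}b_Q(w)^2.
\end{equation}
If $w_m\to w$ weakly and a.e. in this ball, then the Brezis--Lieb lemma \cite{BL} gives
\[\mathcal F(w_m)\ge\mathcal F(w)+\frac12\|w_m-w\|^2-C\|w_m-w\|^{p+1}+o(1)\ge\mathcal F(w)+o(1).\]
So $\mathcal F$ has a minimizer $w$. By \eqref{eq:coer}, $\|w\|\le4\gamma<r_0$, and the numbers $c_Q=b_Q(w)$ satisfy $\sum c_Q^2\le4\gamma^2$. Then $\sum c_Q\lesssim\eta$ by \eqref{eq:count}.

Put $v=u+w$ and $f=(-\Delta)^sv-v_+^p$. Since $b_Q(w+t\varphi)\le c_Q+|t|b_Q(\varphi)$, minimality implies $|\la f,\varphi\ra|\lesssim\sum c_Qb_Q(\varphi)$ for all $\varphi\in\dot H^s(\R^n)$. Thus $f$ is a bounded function with
\[|f|\lesssim\sum c_Q\ell_Q^{-\ka p}\one_Q\lesssim\sum c_QW_Q^p.\]
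It has compact support, so $\tilde h=\I f$ is continuous and satisfies the stated bound. Lastly, Lemma \ref{lemma:basic}(ii) gives $\int W_Qv_+^p\ge c\ep-C\gamma\gtrsim1$ for $Q\in\Q$. Then $W_Q\lesssim\I v_+^p$ by \eqref{eq:pot}.
\end{proof}

Set $G=v_+^p$. We use the lower semicontinuous representative $v=\I G+\tilde h$, which may take the value $+\infty$. For small $\eta$, the lemma gives $|\tilde h|\le\frac12\I G$. Therefore, everywhere in $\R^n$,
\begin{equation}\label{eq:v}
v\ge\tfrac12\I G\ge0,\qquad\qquad v\gtrsim W_Q\quad\text{for }Q\in\Q.
\end{equation}
By Lemma \ref{lemma:basic}(ii), we also have
\begin{equation}\label{eq:Morrey}
\int_{B(x,r)}G\lesssim r^\ka,\qquad\qquad\int WG\lesssim1\quad\text{for every bubble }W.
\end{equation}

\substep{2} We derive the identity. Let $de$ be the uniform probability measure on $\Sp^{n-1}$; for $n=1$, it is the average over $e=\pm1$. Fix $e$. For $t>0$, the set $\{G>t\}$ is open and has finite measure. Its intersection with almost every line $x'+\R e$, $x'\in e^\perp$, is therefore a disjoint union of bounded open segments $I$. Let $x_I^-$ and $x_I^+=x_I^-+|I|e$ be the endpoints of $I$, and put $m_I=\frac12(x_I^-+x_I^+)\cdot e$.

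Let $d\mu_e(I)$ denote the operation $\int_0^\infty dt\int_{e^\perp}dx'\sum_I$. The layer cake formula reads
\begin{equation}\label{eq:cake}
\int\Big(\int_I\varphi\Big)d\mu_e(I)=\int_{\R^n}\varphi\,G\qquad\text{for }\varphi\ge0.
\end{equation}
We define a positive measure $\phi$ on $\R^n$ by
\[\int\varphi\,d\phi=\int_{\Sp^{n-1}}\int\frac{|I|}2\big(\varphi(x_I^-)+\varphi(x_I^+)\big)\,d\mu_e(I)\,de.\]
For segments $I$ and $J$ parallel to $e$, set
\[P_J(x)=\int_J\Phi(x-y)\,dy,\qquad T(I,J)=(m_I-m_J)\big(P_J(x_I^-)-P_J(x_I^+)\big).\]
On each line parallel to $e$, the function $P_J$ is a decreasing function of $|x\cdot e-m_J|$. Hence $T\ge0$. Put
\[\D=\frac12\int_{\Sp^{n-1}}\iint T(I,J)\,d\mu_e(I)\,d\mu_e(J)\,de.\]

\begin{lemma}\label{lemma:id}
It holds that
\begin{equation}\label{eq:id}
\int\I G\,d\phi=\frac p{p+1}\int G\,\I G+\D.
\end{equation}
\end{lemma}
\begin{proof}
For smooth $\varphi$, integration by parts gives
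\[\frac{|I|}2\big(\varphi(x_I^-)+\varphi(x_I^+)\big)=\int_I\big(\varphi+(x\cdot e-m_I)\partial_e\varphi\big).\]
We apply this to $P_J$ on $I$ and to $P_I$ on $J$, and add. Since $\partial_e\Phi$ is odd,
\begin{multline}\label{eq:pair}
\frac{|I|}2\big(P_J(x_I^-)+P_J(x_I^+)\big)+\frac{|J|}2\big(P_I(x_J^-)+P_I(x_J^+)\big)\\
=\int_I\int_J\big[2\Phi(x-y)+((x-y)\cdot e)\,\partial_e\Phi(x-y)\big]\,dy\,dx+T(I,J).
\end{multline}
If $n\ge2$, almost all pairs $(I,J)$ lie on distinct lines, so the computation is legitimate. If $n=1$, we perform it with the kernel $\gamma_{n,s}(\vep^2+x^2)^{-\ka}$ and let $\vep\to0$. Dominated convergence applies because $2\ka<1$.

Now integrate \eqref{eq:pair} against $d\mu_e\,d\mu_e\,de$. The left side and $T$ are non-negative. The bracket is $O(\Phi)$, and $\int G\,\I G<\infty$. So the theorems of Tonelli and Fubini apply. By \eqref{eq:cake}, $\int P_J\,d\mu_e(J)=\I G$ at every point. Moreover,
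\[\int_{\Sp^{n-1}}(z\cdot e)\,\partial_e\Phi(z)\,de=-\frac{2\ka}n\Phi(z).\]
As $1-\frac\ka n=\frac p{p+1}$, we obtain \eqref{eq:id}.
\end{proof}

At the endpoints of a segment of level $t$, we have $G\le t$. Hence
\[\int v\,d\phi\le\int_0^\infty t^{1/p}|\{G>t\}|\,dt=\frac p{p+1}\int vG<\infty.\]
By \eqref{eq:v} and \eqref{eq:id}, $\D$ is finite. Substituting $\I G=v-\tilde h$ in \eqref{eq:id} and using \eqref{eq:Morrey}, we find
\begin{equation}\label{eq:D}
\D\le\int|\tilde h|\,d\phi+\int|\tilde h|\,G\lesssim\sum_{Q\in\Q}c_Q\Big(1+\int W_Q\,d\phi\Big).
\end{equation}

\substep{3} We claim that
\begin{equation}\label{eq:phi}
\int W_Q\,d\phi\lesssim1+\D\qquad\text{for }Q\in\Q.
\end{equation}
Since $\sum c_Q\lesssim\eta$ and $\D<\infty$, estimates \eqref{eq:D} and \eqref{eq:phi} imply, for small $\eta$,
\begin{equation}\label{eq:Deta}
\D\lesssim\eta.
\end{equation}

For $0<t<G(x)$, let $I_e(x,t)$ be the segment of level $t$ and direction $e$ that contains $x$. If its length exceeds $L$, then one of the two segments $x\pm[0,L/2]e$ lies in $\{G>t\}$. Integrating $G$ over the union of these segments in polar coordinates and using \eqref{eq:Morrey}, we get
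\begin{equation}\label{eq:dir}
\int_{\Sp^{n-1}}\one_{\{|I_e(x,t)|>L\}}\,de\lesssim t^{-1}L^{-\ka p}.
\end{equation}

To prove \eqref{eq:phi}, translate and dilate so that $W_Q=W:=U[0,1]$. If $a$ is an endpoint of $I$, then $W\simeq W(a)$ and $\la x\ra\simeq\la a\ra$ on the part of $I$ within distance $\la a\ra/2$ of $a$. Therefore
\begin{equation}\label{eq:end}
|I|W(a)\lesssim\Big(1+\frac{|I|}{\la a\ra}\Big)\int_{I\cap B(a,\la a\ra/2)}W\lesssim\int_I\Big(1+\frac{|I|}{\la x\ra}\Big)W.
\end{equation}

\smallskip\noindent\textit{Case 1: $n\ge2$.} Here $\ka p>1$, so \eqref{eq:dir} gives $\int|I_e(x,t)|\,de\lesssim t^{-1/(\ka p)}$. By \eqref{eq:end} and Fubini's theorem,
\[\int W\,d\phi\lesssim\int WG+\int\frac W{\la x\ra}\,G^{1-\frac1{\ka p}}.\]
H\"older's inequality and \eqref{eq:Morrey} give $\int_{B(0,r)}G^{1-1/(\ka p)}\lesssim r^{\ka+1}$. Since $W/\la x\ra\simeq\la x\ra^{-2\ka-1}$, summation over dyadic annuli shows that $\int W\,d\phi\lesssim1$.

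\smallskip\noindent\textit{Case 2: $n=1$.} By \eqref{eq:v}, $G\ge t_0\gtrsim1$ on $[-1,1]$. For $t\in(t_0/2,t_0)$, let $J_t$ be the segment of level $t$ that contains $[-1,1]$. By \eqref{eq:Morrey}, $J_t\subset[-L,L]$ with $L\lesssim1$.

The endpoints $a$ with $|I|\le4(L+1)\la a\ra$ contribute at most $C\int WG\lesssim1$ to $\int W\,d\phi$, by \eqref{eq:end} and \eqref{eq:cake}. Suppose instead that $|I|>4(L+1)\la a\ra$, and let $a'$ be the other endpoint. For $y\in J_t$,
\[|y-a|\le(L+1)\la a\ra,\qquad|y-a'|\ge2|y-a|,\qquad|m_I-m_{J_t}|\ge|I|/4.\]
Thus $\Phi(a-y)-\Phi(a'-y)\gtrsim W(a)$, and so $T(I,J_t)\gtrsim|I|W(a)$. Integrating over $I$ and over $t\in(t_0/2,t_0)$ shows that these endpoints contribute at most $C\D$. This proves \eqref{eq:phi}.

\substep{4} We bound $\K$ by $\D$. By Fubini's theorem, with $I=I_e(x,t)$ and $J=I_e(y,t')$,
\[2\D=\iint\int_0^{G(x)}\int_0^{G(y)}\int_{\Sp^{n-1}}\frac{T(I,J)}{|I||J|}\,de\,dt'\,dt\,dx\,dy.\]
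Call $e$ good if $|(x-y)\cdot e|\ge\frac12|x-y|$ and $|I|,|J|\le\frac18|x-y|$. Suppose that $e$ is good, $\bar x\in I$, and $\bar y\in J$. Then $(\bar x-\bar y)\cdot e$ and $m_I-m_J$ have the same sign, and their absolute values, as well as $|\bar x-\bar y|$, are comparable to $|x-y|$. Hence
\[T(I,J)=2\ka\gamma_{n,s}(m_I-m_J)\int_I\int_J\frac{(\bar x-\bar y)\cdot e}{|\bar x-\bar y|^{2\ka+2}}\,d\bar y\,d\bar x\gtrsim\frac{|I||J|}{|x-y|^{2\ka}}.\]
The first condition in the definition of a good direction holds on a set of measure $c_n>0$. If $t,t'\ge M|x-y|^{-\ka p}$, then by \eqref{eq:dir} the second one fails on a set of measure at most $C/M$. Fix $M$ so that $C/M\le c_n/2$. Since $T\ge0$, we may discard all other values of $t$, $t'$, and $e$. By \eqref{eq:Deta}, we obtain
\[\K(G)\lesssim\D\lesssim\eta.\]

Finally, the function $t\mapsto(t-c)_+$ is $1$-Lipschitz, so Lemma \ref{lemma:basic}(ii) gives
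\[|\K(g)-\K(G)|\lesssim\big\|\,|g-G|\,\big\|_{-s}\big(\|g\|_{-s}+\|G\|_{-s}\big)\lesssim\gamma N=\eta.\]
This completes the proof of Proposition \ref{prop:key}.

\section{Sharpness}\label{sec:sharp}
We prove Theorem \ref{thm:sharp}. Fix $\nu$ and let $\vep\to0$. The symbols $o(\cdot)$ and $O(\cdot)$ may depend on $\nu$, while $\lesssim$ does not. Put $a_i=\min\{i,\nu-i\}/\nu$ for $i=0,\dots,\nu$, and consider the tower
\[U_i=U[0,\lambda_i],\qquad\lambda_1=1,\qquad(\lambda_i/\lambda_{i+1})^\ka=\vep a_i\quad(1\le i<\nu).\]
Then $q_{i,i+1}=(1+o(1))\vep a_i$, and $q_{ij}=O(\vep^2)$ for $|i-j|\ge2$.

\step{1} We construct an almost solution with $\Gamma\lesssim\vep/\sqrt\nu$. By the reduction in \cite[Propositions 3.4 and 5.4]{CKW}, there are a function $\rho_0$ and numbers $c_i^a$ such that $\|\rho_0\|=O(\zeta(\vep))$ and $v=\sigma+\rho_0$ satisfies
\[f:=(-\Delta)^sv-|v|^{p-1}v=\sum_{i,a}c_i^aU_i^{p-1}Z_i^a,\qquad\int U_i^{p-1}Z_i^a\rho_0=0\quad\text{for all }i,a.\]
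Let $\xi_j=\min\{1,(\sigma-U_j)/U_j\}$. For fixed $\nu$, we have $E=O(\max_jU_j^p\xi_j)$. So \eqref{eq:xi2} below gives $\|E\|_{L^{(p+1)/p}}=o(\vep^{1/2})$. Also, $\|\rho_0\|=o(\vep^{1/2})$.

We test the equation with $Z_j^b$, and use $|Z_j^b|\lesssim U_j$ and $(\sigma^{p-1}-U_j^{p-1})U_j\le E$. This gives
\[\Big|\int(f+E)Z_j^b\Big|\lesssim\int\big(\sigma^{p-1}\rho_0^2+|\rho_0|^{p+1}+E|\rho_0|\big)=o(\vep).\]
Next we claim that
\begin{equation}\label{eq:force}
\int EZ_j^b=p\int U_j^{p-1}(\sigma-U_j)Z_j^b+o(\vep)=\sum_{i\ne j}\int U_i^pZ_j^b+o(\vep).
\end{equation}
On $\{\xi_j<1\}$, the error is at most $C\int\xi_j^{\bar p}\,d\omega_{U_j}$, which is $o(\vep)$ by \eqref{eq:xi}. By \eqref{eq:pot}, both the $\omega_{U_j}$-measure of $\{\xi_j=1\}$ and the integral of $U_j^p(\sigma-U_j)$ over that set are $O(\vep^{(p+1)/2})$. By H\"older's inequality, the integral of $EU_j$ over that set is $o(\vep)$. This proves \eqref{eq:force}.

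For $b\le n$, the last integrals in \eqref{eq:force} vanish by symmetry. For $b=n+1$, we use dominated convergence and the identity $\int U[0,1]^p|x|^{-2\ka}=\int U[0,1]^p$, which follows by inversion. They give
\[\int U_i^pZ_j^{n+1}=\big(\operatorname{sgn}(i-j)\,k_0+o(1)\big)q_{ij},\qquad k_0=\ka\,\alpha_{n,s}\int U[0,1]^p.\]
Therefore $\int fZ_j^{n+1}=-k_0\vep(a_j-a_{j-1})+o(\vep)$, while $|a_j-a_{j-1}|\le1/\nu$. The function $\I f$ lies in the span of the $Z_i^a$. These have norms $\simeq1$ and are asymptotically orthogonal. So, for small $\vep$,
\[\Gamma(v)^2\lesssim\sum_{j,b}\Big(\int fZ_j^b\Big)^2\lesssim\frac{\vep^2}\nu.\]
Finally, set $u=\I v_+^p\ge0$. Since $v_-\le|\rho_0|$, Lemma \ref{lemma:basic} applied to $v$ gives $\|u-v\|\lesssim\Gamma(v)$ and
\begin{equation}\label{eq:Gu}
\Gamma(u)=\|v_+^p-u^p\|_{-s}\lesssim\vep/\sqrt\nu.
\end{equation}
In particular, $\|u-\sigma\|\to0$. Also $\Gamma(u)>0$, since $u$ is neither zero nor a bubble.

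\step{2} We show that
\begin{equation}\label{eq:Elow}
\|E\|_{-s}\gtrsim\sqrt\nu\,\zeta(\vep).
\end{equation}
The function $(t_i)\mapsto(\sum t_i)^p-\sum t_i^p$ is increasing in each $t_i\ge0$. Hence $E\gtrsim U_i^{p-1}U_{i+1}$ wherever $U_{i+1}\lesssim U_i$. Let $Q=[\ell,2\ell)^n$, where $\ell$ is a power of $2$ with $(\vep a_i)^{1/(2\ka)}\le\lambda_i\ell\le1$. On $Q$, we have $U_i\simeq\lambda_i^\ka$ and $U_{i+1}\simeq\lambda_{i+1}^{-\ka}\ell^{-2\ka}\lesssim U_i$. Thus
\[\ell^{-\ka}\int_QE\gtrsim\vep a_i(\lambda_i\ell)^{\ka(p-2)}.\]
The sum of the squares of these quantities over $\ell$ is $\gtrsim\zeta(\vep a_i)^2$. The cubes belonging to different $i$ are distinct, and $a_i\simeq1$ for a fixed proportion of the indices. So \eqref{eq:Elow} follows from \eqref{eq:dyadic}.

\step{3} Suppose that, along a sequence $\vep\to0$, there are finite sums $\sigma'$ of bubbles with
\[d:=\|u-\sigma'\|\le c\sqrt\nu\,\zeta(\vep).\]
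Then $\|\sigma'-\sigma\|\to0$. The number of summands of $\sigma'$ is bounded, because the inner product of any two bubbles is positive.

Fix $i$, rescale so that $\lambda_i=1$, and pass to a subsequence. Each summand of $\sigma'$ either tends weakly to zero or converges to a bubble, and the limits add up to $U[0,1]$. A sum of two or more bubbles never solves \eqref{eq:EL}. So exactly one summand $U_i'$ has a non-zero limit, and $U_i'/U_i\to1$ uniformly.

Put $E'=(\sigma')^p-(-\Delta)^s\sigma'$. The monotonicity used in Step 2 gives $E'\ge2^{-p}E$ for small $\vep$. By \eqref{eq:Elow}, Lemma \ref{lemma:basic}(ii), and \eqref{eq:Gu},
\[\sqrt\nu\,\zeta(\vep)\lesssim\|E'\|_{-s}\lesssim\Gamma(u)+d\lesssim\big(\nu^{-1}+c\big)\sqrt\nu\,\zeta(\vep).\]
This is impossible if $c$ is small and $\nu\ge\nu_0$. Hence, for small $\vep$, the distance from $u$ to every finite sum of bubbles is at least $c\sqrt\nu\,\zeta(\vep)$. By \eqref{eq:Gu}, $\zeta(\vep)\gtrsim\zeta(\sqrt\nu\,\Gamma(u))$, and Theorem \ref{thm:sharp} follows.

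\appendix
\section{Derivation of Proposition \ref{prop:E}}\label{sec:app}
In this appendix, constants may also depend on $R$ and $C_0$. We assume that $\nu\ge2$ and $\tau>0$, since otherwise $E=0$. We write $\omega_i=\omega_{U_i}$.

\step{1} For a bubble $W=U[z,\mu]$, put
\[w_i=q(W,U_i)=(\mu\lambda_i)^{-\ka}\big(\mu^{-2}+\lambda_i^{-2}+|z-z_i|^2\big)^{-\ka},\qquad S=\sum_iw_i.\]
Write $j\prec i$ if $j\ne i$, $\lambda_j\ge\lambda_i$, and $|z_i-z_j|<R/\lambda_i$. In that case, $q_{ij}\simeq(\lambda_i/\lambda_j)^\ka$. If $i\ne j$ and $(i,j)\notin\Hp$, then $j\prec i$ or $i\prec j$. We claim that
\begin{equation}\label{eq:vert}
\sum_{(i,j):\,j\prec i}w_iw_j\lesssim\tau S^2+\max_kw_k(S-w_k).
\end{equation}

Let $\mathcal A$ be the set of $i$ with $\lambda_i\le\mu$ and $|z-z_i|\le2R/\lambda_i$. If $i\notin\mathcal A$ and $j\prec i$, then
\[\lambda_i^{-2}+|z-z_i|^2\lesssim\mu^{-2}+|z-z_j|^2,\]
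so $w_j\lesssim q_{ij}w_i$. These pairs contribute at most $C\tau\sum w_i^2$.

If $\mathcal A\ne\emptyset$, let $k\in\mathcal A$ have the largest $\lambda_k$. For the other $i\in\mathcal A$, we have $w_i\simeq(\lambda_i/\mu)^\ka\simeq q_{ik}w_k$. So the pairs with $i\in\mathcal A\setminus\{k\}$ contribute at most $C\tau w_kS$. The pairs with $i=k$ contribute at most $w_k(S-w_k)$. This proves \eqref{eq:vert}.

By \eqref{eq:tri}, $w_iw_j\lesssim q_{ij}$. With \eqref{eq:hyp} and \eqref{eq:vert}, this gives $\sum_{i\ne j}w_iw_j\lesssim\tau$. If $w_k$ is the largest of the $w_i$, then $(S-w_k)^2\le\sum_{i\ne j}w_iw_j$. Hence
\begin{equation}\label{eq:rest}
\sum_{i\ne k}w_i\lesssim\tau^{1/2}.
\end{equation}
Moreover, $\mu^\ka w_i\to U_i(z)/\alpha_{n,s}$ as $\mu\to\infty$, and \eqref{eq:vert} is homogeneous. So we also have the pointwise bound
\begin{equation}\label{eq:vert2}
\sum_{(i,j):\,j\prec i}U_iU_j\lesssim\tau\sigma^2+\sigma\max_kU_k.
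\end{equation}

\step{2} We treat the region $\Omega_0=\{\max_kU_k<\theta\sigma\}$, where no bubble dominates. Fix $\theta$ small. For small $\tau$, \eqref{eq:vert2} and $\sum U_i^2\le\theta\sigma^2$ imply
\[\sum_{(i,j)\in\Hp}U_iU_j\ge\frac12\sigma^2\qquad\text{in }\Omega_0.\]
The terms with $\min\{U_i,U_j\}<\sigma/(8\nu)$ add up to at most $\sigma^2/4$. Therefore
\[\sigma^2\one_{\Omega_0}\le4\sum_{(i,j)\in\Hp}U_iU_j\one_{S_{ij}},\qquad\text{where }S_{ij}=\Big\{\frac1{8\nu}\le\frac{U_j}{U_i}\le8\nu\Big\}.\]
By \eqref{eq:pot}, each dyadic range of values of $U_j/U_i$ contributes at most $Cq_{ij}^{(p+1)/2}$ to
\[\int_{S_{ij}}(U_iU_j)^{\frac{p+1}2}\,dx=\int_{S_{ij}}\Big(\frac{U_j}{U_i}\Big)^{\frac{p+1}2}d\omega_i.\]
There are $O(\log8\nu)$ such ranges. Minkowski's inequality and the last condition in \eqref{eq:hyp} give $\int_{\Omega_0}\sigma^{p+1}\lesssim\tau^{(p+1)/2}\log8\nu$. Consequently,
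\begin{equation}\label{eq:cloud}
\|E\one_{\Omega_0}\|_{-s}\lesssim\|\sigma^p\one_{\Omega_0}\|_{L^{(p+1)/p}}\lesssim\tau^{p/2}(\log8\nu)^{\frac p{p+1}}\lesssim\sqrt\nu\,\zeta(\tau).
\end{equation}

\step{3} Partition the complement of $\Omega_0$ into sets $\Omega_i$, $1\le i\le\nu$, with $U_i\ge\theta\sigma$ on $\Omega_i$. On $\Omega_i$,
\[E\le\sigma^p-U_i^p\lesssim U_i^p\xi_i,\qquad\text{where }\xi_i=\min\{1,(\sigma-U_i)/U_i\}.\]
It remains to estimate $F=\sum_iU_i^p\xi_i\one_{\Omega_i}$. Using only \eqref{eq:pot} and $\sum_{j\ne i}q_{ij}\le\tau$, we have
\begin{equation}\label{eq:xi}
\omega_i(\{\xi_i>t\})\lesssim\min\{1,\tau/t\}^{\frac{p+1}2}\qquad\text{for }0<t<1.
\end{equation}
Integrating in $t$, we get
\begin{equation}\label{eq:xi2}
\int(U_i^p\xi_i)^{\frac{p+1}p}=\int\xi_i^{\frac{p+1}p}d\omega_i\lesssim\Theta:=\begin{cases}\tau^{\frac{p+1}p}&\text{for }p>2,\\ \tau^{\frac32}|\log\tau|&\text{for }p=2,\\ \tau^{\frac{p+1}2}&\text{for }p<2.\end{cases}
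\end{equation}
Thus $\int F^{(p+1)/p}\lesssim\nu\,\Theta$.

We next show that
\begin{equation}\label{eq:FM}
[F]\lesssim\tau^{\bar p/2}.
\end{equation}
Fix $Q$, take $W=W_Q$, and let $k$ be as in \eqref{eq:rest}. Then
\[X_i:=\ell_Q^{-\ka}\int_QU_i^p\xi_i\lesssim\int_0^1\int_{\{\xi_i>t\}}\frac W{U_i}\,d\omega_i\,dt.\]
For any measurable set $A$, the weak-type bound in \eqref{eq:pot} and H\"older's inequality give, respectively,
\[\int_A\frac W{U_i}\,d\omega_i\lesssim w_i\,\omega_i(A)^{\frac{p-1}{p+1}}\qquad\text{and}\qquad\int_A\frac W{U_i}\,d\omega_i\lesssim\omega_i(A)^{\frac p{p+1}}.\]
The first bound and \eqref{eq:xi} yield
\[X_i\lesssim w_i\int_0^1\min\{1,\tau/t\}^{\frac{p-1}2}dt\lesssim w_i\,\tau^{\frac{\bar p-1}2}.\]
Hence $\sum_{i\ne k}X_i\lesssim\tau^{\bar p/2}$ by \eqref{eq:rest}. The second bound yields $X_k\lesssim\int_0^1\min\{1,\tau/t\}^{p/2}dt$, which is $\lesssim\tau^{\bar p/2}$ if $p\ne2$.

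If $p=2$, then $\ka=2s$ and $U_k^2\xi_k\le U_k\sum_{j\ne k}U_j$. The triangle inequality shows that
\[U_kU_j\lesssim q_{kj}\big(|x-z_k|^{-2\ka}+|x-z_j|^{-2\ka}\big).\]
So $\int_QU_kU_j\lesssim q_{kj}\ell_Q^{2s}$, and again $X_k\lesssim\tau$. This proves \eqref{eq:FM}.

Finally, the Cauchy--Schwarz inequality and \eqref{eq:FP2} give, for all $w\in\dot H^s(\R^n)$,
\[\Big(\int F|w|\Big)^2\le\int F^{\frac{p+1}p}\int F^{\frac{p-1}p}w^2\lesssim\nu\,\Theta\,\tau^{\frac{\bar p(p-1)}{2p}}\|w\|^2\lesssim\nu\,\zeta(\tau)^2\|w\|^2.\]
Since $0\le E\lesssim F$ outside $\Omega_0$, this and \eqref{eq:cloud} prove Proposition \ref{prop:E}.

\begin{thebibliography}{99}
\bibitem{Ar} S. Aryan, \emph{Stability of Hardy Littlewood Sobolev inequality under bubbling}, Calc. Var. Partial Differential Equations \textbf{62} (2023).
\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. \textbf{100} (1991).
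\bibitem{BL} H. Brezis and E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983).
\bibitem{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. \textbf{110} (2000).
\bibitem{CHVY} J. A. Carrillo, S. Hittmeir, B. Volzone, and Y. Yao, \emph{Nonlinear aggregation-diffusion equations: radial symmetry and long time asymptotics}, Invent. Math. \textbf{218} (2019).
\bibitem{CK} Haixia Chen and S. Kim, \emph{Sharp quantitative stability of the Yamabe problem}, arXiv:2404.13961.
\bibitem{CKW} Haixia Chen, S. Kim, and J. Wei, \emph{Sharp quantitative stability estimates for critical points of fractional Sobolev inequalities}, arXiv:2408.07775.
\bibitem{CKW2} Haixia Chen, S. Kim, and J. Wei, \emph{Sharp quantitative stability estimates for the Brezis-Nirenberg problem}, arXiv:2506.07602.
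\bibitem{CFL} Hua Chen, Y.-L. Fan, and X. Liao, \emph{Sharp stability of global compactness on the Heisenberg group}, arXiv:2506.11404.
\bibitem{CLT} L. Chen, G. Lu, and H. Tang, \emph{Stability for critical points of the Hardy--Littlewood--Sobolev inequality and a dual stability framework}, arXiv:2605.19288.
\bibitem{CFW} S. Chen, R. L. Frank, and T. Weth, \emph{Remainder terms in the fractional Sobolev inequality}, Indiana Univ. Math. J. \textbf{62} (2013).
\bibitem{CLO} W. Chen, C. Li, and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. \textbf{59} (2006).
\bibitem{CL} M. Cicalese and G. P. Leonardi, \emph{A selection principle for the sharp quantitative isoperimetric inequality}, Arch. Ration. Mech. Anal. \textbf{206} (2012).
\bibitem{CFM} G. Ciraolo, A. Figalli, and F. Maggi, \emph{A quantitative analysis of metrics on $\R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018).
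\bibitem{DSW} B. Deng, L. Sun, and J. Wei, \emph{Sharp quantitative estimates of Struwe's decomposition}, Duke Math. J. \textbf{174} (2025).
\bibitem{DK} N. de Nitti and T. K\"onig, \emph{Stability with explicit constants of the critical points of the fractional Sobolev inequality and applications to fast diffusion}, J. Funct. Anal. \textbf{285} (2023).
\bibitem{Fe} C. Fefferman, \emph{The uncertainty principle}, Bull. Amer. Math. Soc. \textbf{9} (1983).
\bibitem{FG} A. Figalli and F. Glaudo, \emph{On the sharp stability of critical points of the Sobolev inequality}, Arch. Ration. Mech. Anal. \textbf{237} (2020).
\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. \textbf{3} (1998).
\bibitem{LX} Y. Y. Li and J. Xiong, \emph{Compactness of conformal metrics with constant $Q$-curvature. I}, Adv. Math. \textbf{345} (2019).
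\bibitem{Lie} E. H. Lieb, \emph{Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities}, Ann. of Math. \textbf{118} (1983).
\bibitem{SW} E. Sawyer and R. L. Wheeden, \emph{Weighted inequalities for fractional integrals on Euclidean and homogeneous spaces}, Amer. J. Math. \textbf{114} (1992).
\bibitem{St} M. Struwe, \emph{A global compactness result for elliptic boundary value problems involving limiting nonlinearities}, Math. Z. \textbf{187} (1984).
\bibitem{WYY} J. Wei, Z. Yan, and Z. Yang, \emph{Sharp stability for mixed bubbles on hyperbolic space}, arXiv:2610.15920.
\bibitem{Ya} H. Yang, \emph{Asymptotic behavior of solutions to the critical $p$-Laplace equation near isolated singularities}, arXiv:2611.09440.
\end{thebibliography}
\end{document}
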